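\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\sk}{\mathsf k}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}

\title{\bf The Terwilliger Algebra of the Quadratic Forms Graph and its
Irreducible Modules}
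\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irreducible modules for the Terwilliger algebra of the
quadratic forms graph, in every dimension and over every finite field, together
with their multiplicities in the standard module. Each is an explicit tensor
product of evaluation modules for $\Uq$. In even characteristic the answer is
the same as for the alternating forms graph with the same intersection numbers.
In odd characteristic additional modules appear.
\end{abstract}

\section{Introduction and Statement of Results}

In \cite{Har} Hartwig attached four mutually opposite flags to a
finite-dimensional irreducible module for the Onsager algebra, and used them to
extend the action to the tetrahedron algebra. Ito and Terwilliger carried this
idea over to the $q$-Serre relations \cite{NN}, \cite{qtet}, and applied it to
the distance-regular graphs of forms \cite{drg}. It follows from their work that
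every irreducible module for the Terwilliger algebra of such a graph is a tensor
product of evaluation modules for a quantum affine algebra. Their work does not
say which tensor products occur.

We settle this question for the quadratic forms graph. Determining the
Terwilliger algebras of the forms graphs is among the open problems in
\cite[Section 18]{DKT}. The irreducible modules are known for several other
families of graphs \cite{Ter}, \cite{LIW}, \cite{TW}. For the forms graphs the
closest earlier work that we know is that of Hobart and Ito \cite{HI}. They
describe the nonthin modules of endpoint $1$ in terms of a local eigenvalue, and
make this explicit for bilinear, Hermitian and alternating forms. Some modules
for the bilinear forms graph are also studied in \cite{TWi}. The quadratic forms
graph has a difficulty of its own. In general it is not distance-transitive, and
the multiplicity spaces for the general linear group are not irreducible for the
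Terwilliger algebra.

We begin with the definitions. Let $\F$ denote the field with $q$ elements, and
fix an integer $n\ge1$.

\begin{definition}\rm \cite{Ega}, \cite[Section 9.6]{BCN}
Let $X$ denote the set of quadratic forms on $\F^n$. The {\it radical} of
$Q\in X$ is the largest subspace $R$ such that $Q$ is pulled back from $\F^n/R$.
The {\it rank} of $Q$ is $n-\dim R$. The {\it quadratic forms graph} has vertex
set $X$, two forms being adjacent whenever their difference has rank $1$ or $2$.
\end{definition}

This graph is distance-regular, with the same intersection numbers as the graph
of alternating forms on $\F^{n+1}$. A form of rank $r$ is at distance
$\lceil r/2\rceil$ from $0$. Translations are automorphisms, so we take $0$ as
the base vertex.

\begin{definition}\rm \cite{Ter}
Let $V=\C^X$, the {\it standard module}. Let $A_1$ denote the adjacency matrix,
and let $E_i^*$ denote the projection onto the functions supported at distance
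$i$ from $0$. The {\it Terwilliger algebra} $T$ is generated by $A_1$ and the
$E_i^*$. Equivalently it is generated by
\begin{equation}\label{eq:AA}
A=\frac{(q^2-1)A_1+(q^{n+1}+q^n-1)I}{q^n},\qquad
A^*=\sum_i q^{n+1-2i}E_i^*.
\end{equation}
\end{definition}

Unless a group or algebra is named, a {\it module} will mean a
finite-dimensional complex vector space with two operators $A,A^*$. We now
construct the modules that will appear in $V$. Write
$[m]=(q^m-q^{-m})/(q-q^{-1})$.

\begin{definition}\rm\label{def:ev}
For an integer $\delta\ge1$ and nonzero $a\in\C$, let $U(\delta,a)$ have basis
$v_0,\ldots,v_\delta$ and operators
$$
\sk v_i=q^{\delta-2i}v_i,\qquad \sff v_i=[i+1]v_{i+1},\qquad
\se v_i=a(q-q^{-1})^2[\delta-i+1]v_{i-1},
$$
where $v_{-1}=v_{\delta+1}=0$. On a tensor product, $\sk,\sff,\se$ act as
$$
\sk\otimes\sk,\qquad \sff\otimes1+\sk^{-1}\otimes\sff,\qquad
\se\otimes1+\sk\otimes\se
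$$
respectively. On the empty tensor product $\C$ they act as $1,0,0$.
\end{definition}

For a partition $\Lambda$ we write $|\Lambda|$ for its size, $\ell(\Lambda)$ for
its number of parts and $\Lambda'$ for its conjugate.

\begin{definition}\rm\label{def:M}
Call $\Lambda$ {\it admissible} whenever its odd parts are distinct. In this case
let $o=o(\Lambda)$ denote the number of odd parts, and define
$$
S=S(\Lambda)=\{2j-1-\Lambda'_{2j}\mid j\ge1,\ \Lambda'_{2j-1}=\Lambda'_{2j}>0\},
\qquad J=o+|S|.
$$
Split $S$ into maximal progressions $\{c,c+2,\ldots,c+2\delta-2\}$, called its
{\it strings}. Let $M_\Lambda$ denote the tensor product of the spaces
$U(\delta,q^{c+\delta-2J})$ over the strings, in order of increasing $c$, with
$$
A=q^J(\sk+\se),\qquad A^*=q^J(\sk^{-1}+\sff).
$$
If $\Lambda$ is not admissible we put $M_\Lambda=0$.
\end{definition}

We will see in Section \ref{sec:alt} that for admissible $\Lambda$ the module
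$M_\Lambda$ is irreducible, and that two such modules are isomorphic if and only
if they have the same $o$ and the same $S$.

To describe the multiplicities, put
$$
\phi_m=\prod_{i=1}^m(q^i-1),\qquad
D_\lambda=\frac{q^{\sum_i(i-1)\lambda_i}}{\prod_h(q^h-1)},
$$
where $h$ runs over the hook lengths of $\lambda$. Define $g_m$ and $g'_m$ by
$$
\sum_m g_mt^m=\frac{\prod_{1\le i<j}(1-t^2q^{-i-j})}{(1-t)\prod_{i\ge1}(1+tq^{-i})},
\qquad
\sum_m g'_mt^m=\frac{\prod_{1\le i<j}(1-t^2q^{-i-j})}{\prod_{i\ge1}(1-t^2q^{-2i})},
$$
so that both vanish for $m<0$. Our results depend on the parity of $q$.

\begin{theorem}\label{th:odd}
Assume $q$ is odd. Then $V\cong\bigoplus_\Lambda M_\Lambda^{\oplus m_\Lambda}$,
where $\Lambda$ runs over the admissible partitions such that
$$
|\Lambda|\equiv n+1 \pmod 2,\qquad |\Lambda|-\ell(\Lambda)\le n .
$$
Each $m_\Lambda$ is positive, and
$$
m_\Lambda=\phi_n\sum_\kappa g_{n-|\kappa|}D_\kappa ,
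$$
the sum being over the partitions $\kappa$ for which $\Lambda/\kappa$ is a
vertical strip.
\end{theorem}

\begin{theorem}\label{th:even}
Assume $q$ is even. Then there is a unitary map from $V$ to the standard module
of the alternating forms graph on $\F^{n+1}$ that intertwines the adjacency
matrices and the $E^*_i$. Moreover
$V\cong\bigoplus_\Lambda M_\Lambda^{\oplus m_\Lambda}$, where $\Lambda$ runs over
the admissible partitions with $|\Lambda|\equiv n+1 \pmod 2$ and
$|\Lambda|\le n+1$, and
$$
m_\Lambda=\phi_{n+1}\,g'_{n+1-|\Lambda|}D_\Lambda .
$$
This number is positive, except when $q=2$ and $|\Lambda|=n-1$.
\end{theorem}

\begin{remark}\rm
Thus the irreducible $T$-modules are indexed by the pairs $(o,S)$ that come from
partitions with $m_\Lambda>0$. The multiplicity of $(o,S)$ in $V$ is the sum of
the corresponding $m_\Lambda$. Its other invariants can be read from Definition
\ref{def:M}.
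\begin{enumerate}
\item The diameter is $|S|$. The endpoint and dual endpoint both equal
$(n+1-o)/2-|S|$.
\item The dimensions of the nonzero subconstituents are the coefficients of
$\prod(1+t+\cdots+t^\delta)$, the product being over the strings of $S$.
\item The zeros of the Drinfel'd polynomial \cite{CP} are $q^{c-2J}$
$(c\in S)$, up to a common factor depending only on $q$.
\end{enumerate}
\end{remark}

The proof has two parts. First, the opposite flags reduce the identification of
an irreducible module to a few eigenvalues. We can compute these eigenvalues for
alternating forms. Second, we let $n$ vary and show that the resulting family of
standard modules is rigid. This lets us transfer information from alternating
forms to quadratic forms, even though the two graphs have different modules when
$q$ is odd.

\section{$T$-Modules and Opposite Flags}

We first diagonalize $A$. The next lemma is known (see \cite{Sch}), but the proof
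is short. Fix a nontrivial additive character $\psi$ of $\F$. A symmetric
bilinear form $B$ on the dual of $\F^n$ defines a character of $X$, whose value
on a product $\ell\ell'$ of linear forms is $\psi(B(\ell,\ell'))$. Every
character arises from a unique $B$.

\begin{lemma}\label{lem:eig}
If $B$ has rank $r$, then its character is an eigenvector for $A$ with eigenvalue
$q^{n+1-2\lceil r/2\rceil}$.
\end{lemma}

{\it Proof.} Let $\ell,\ell'$ run over the linear forms, and let $w$ run over the
linear forms with coefficients in $\F_{q^2}$. Then
$$
\sum_{\ell,\ell'}\psi(B(\ell,\ell'))=q^{2n-r},\qquad
\sum_w\psi(B(w,\bar w))=(-1)^rq^{2n-r},
$$
the second because $B(w,\bar w)$ is a Hermitian form of rank $r$. The products
$\ell\ell'$ give $0$ in $2q^n-1$ ways, each form of rank $1$ in $q-1$ ways, and
each split form of rank $2$ in $2(q-1)$ ways. The products $w\bar w$ give $0$
once, each form of rank $1$ in $q+1$ ways, and each nonsplit form of rank $2$ in
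$2(q+1)$ ways. So the eigenvalue of $A_1$ is
$$
\frac{q^{2n-r}-2q^n+1}{2(q-1)}+\frac{(-1)^rq^{2n-r}-1}{2(q+1)} .
$$
Now use (\ref{eq:AA}). \qed

Suppose that $A$ and $A^*$ are diagonalizable on a module, with eigenvalues in
geometric progression. Summing the eigenspaces of each operator from either end
gives four flags. Two flags are {\it opposite} whenever they are the partial sums
of one direct sum decomposition, read in its two directions. Hartwig's idea is to
use these decompositions as the eigenspaces of new operators. We need it in the
following form.

\begin{theorem}\label{th:IT}
{\rm \cite[Theorem 10.4]{qtet}, \cite[Sections 4 and 6]{drg}, \cite{CP}}
Let $M$ denote an irreducible module on which $A,A^*$ are invertible and satisfy
\begin{equation}\label{eq:serre}
A^3A^*-[3]A^2A^*A+[3]AA^*A^2-A^*A^3=0,
\end{equation}
as well as the relation obtained by interchanging $A,A^*$. Then $A,A^*$ are
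diagonalizable, with eigenvalues $\alpha q^{d-2i}$ and $\alpha^*q^{d-2i}$
$(0\le i\le d)$ for some $\alpha,\alpha^*,d$. The four flags are mutually
opposite, and they give $M$ an irreducible $\Uq$-module structure of type $1$.
Consequently
$$
M\cong\bigotimes_s U(\delta_s,a_s),\qquad
A=\alpha(\sk+\se),\qquad A^*=\alpha^*(\sk^{-1}+\sff),
$$
where $\sum_s\delta_s=d$. The order of the factors does not affect the
isomorphism class.
\end{theorem}

Here $\sk,\se,\sff$ are the Chevalley generators $K_1=K_0^{-1}$, $e_0^-$,
$e_1^-$, and the $U(\delta,a)$ are the evaluation modules.

\begin{notation}\rm
With reference to Theorem \ref{th:IT}, put $x_s=\alpha\alpha^*a_sq^{-\delta_s}$.
We call $x_s,x_sq^2,\ldots,x_sq^{2\delta_s-2}$ the {\it roots} of the $s^{th}$
factor. Let $\sigma$ denote the sum of all $d$ roots. For any module on which
$A^*$ is diagonalizable, let $F$ denote the block diagonal part of $A^*A$ with
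respect to the eigenspaces of $A^*$.
\end{notation}

\begin{lemma}\label{lem:spec}
With the above notation, the eigenvalues of $F$ on the eigenspace of $A^*$ for
$\alpha^*q^{d-2i}$ are
$$
\alpha\alpha^*+q(q^2-1)\sigma-(q+q^{-1})(q^2-1)\sum_{x\in I}x ,
$$
where $I$ consists of $i$ roots and contains an initial segment of the roots of
each factor.
\end{lemma}

{\it Proof.} Put $\theta_i=\alpha^*q^{d-2i}$, and let $M_i$ denote the sum of the
eigenspaces of $A^*$ for $\theta_0,\ldots,\theta_i$. Since $\sff$ multiplies the
eigenvalues of $\sk^{-1}$ by $q^2$, the space $M_i$ is also the sum of the
eigenspaces of $\sk^{-1}$ for $q^d,\ldots,q^{d-2i}$. We compute the action of
$$
C=\frac{qA^*A-q^{-1}AA^*}{q-q^{-1}}
$$
on $M_i/M_{i-1}$ in two ways.

Suppose $A^*v=\theta_iv$. Then $Av\in M_{i+1}$ and
$Cv=(qA^*-q^{-1}\theta_i)Av/(q-q^{-1})$. The component of $Av$ for
$\theta_{i+1}$ is killed, so $C$ preserves the flag and acts on $M_i/M_{i-1}$ as
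$F$.

On the other hand, put $\sh=(q\sff\se-q^{-1}\se\sff)/(q-q^{-1})$. Then
$C=\alpha\alpha^*(1+\sh)$ plus a multiple of $\sff\sk$, and $\sff\sk$ sends $M_i$
into $M_{i-1}$. On a tensor product, $\sh$ acts as $\sh\otimes1+1\otimes\sh$ plus
a multiple of $\sff\sk\otimes\se$. So $\sh$ is triangular in the product basis,
and its eigenvalues are sums of eigenvalues on the factors. On $U(\delta_s,a_s)$
we find from Definition \ref{def:ev} that
$$
\alpha\alpha^*\sh\, v_{\delta_s-j}
=x_s\bigl(q(q^{2\delta_s}-1)-(q+q^{-1})(q^{2j}-1)\bigr)v_{\delta_s-j}.
$$
Summing over $s$ gives the result. \qed

\section{Representations of the General Linear Group}

We collect the facts that we need about $G_m=GL_m(\F)$. Let $\times$ denote
parabolic induction. Let $\pi_\lambda$ denote the unipotent representations,
labelled so that $\pi_{(m)}$ is trivial; this is conjugate to the labelling in
\cite{Mac}. Call an irreducible representation $\tau$ of $G_e$ {\it reduced}
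whenever its cuspidal support omits the trivial character of $G_1$, and write
$|\tau|=e$. We allow $e=0$. For odd $q$ let $\chi$ denote the quadratic
character, and put $\chi\pi_\alpha=(\chi\circ\det)\otimes\pi_\alpha$. This
representation is reduced.

\begin{enumerate}
\item[(G1)] \cite[Chapter IV]{Mac}, \cite{Zel}
The representations $\tau\times\pi_\lambda$, with $\tau$ reduced and
$|\tau|+|\lambda|=m$, form a complete irredundant list of the irreducible
representations of $G_m$. We have
$\dim(\tau\times\pi_\lambda)=\phi_mD_\lambda\dim\tau/\phi_{|\tau|}$, and
$D_\lambda=s_{\lambda'}(q^{-1},q^{-2},\ldots)$.

\item[(G2)] \cite{Zel}
The product $\pi_\nu\times\pi_{(k)}$ is the sum of the $\pi_\lambda$ for which
$\lambda/\nu$ is a horizontal strip of size $k$.

\item[(G3)] \cite{BKS}
The permutation module of $G_r$ on the nondegenerate alternating forms is the sum
of the $\tau\times\pi_\nu$, each taken once, where $\nu$ has even parts and
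$\tau$ lies in a certain class of reduced representations. We call these $\tau$
{\it symplectic}. They have even size, and every even size occurs, except size
$2$ when $q=2$. If $\alpha$ has even parts then $\chi\pi_\alpha$ is symplectic.

\item[(G4)] \cite{Tho}, \cite[Section 13]{Zel}
Let $b(\Lambda,\lambda)$ denote the number of $\kappa$ such that $\Lambda/\kappa$
and $\lambda/\kappa$ are both vertical strips. The multiplicity of
$\chi\pi_\beta\times\pi_\lambda$ in the restriction of
$\chi\pi_\alpha\times\pi_\Lambda$ from $G_{m+1}$ to $G_m$ is
$b(\alpha,\beta)b(\Lambda,\lambda)$.
\end{enumerate}

For a line $L$ in an $\F$-space $W$, let $G^L$ denote the group of elements of
$GL(W)$ that are congruent to $1$ modulo $L$. For a hyperplane $H$, let $G_H$
denote its pointwise stabilizer. By (G2) and Frobenius reciprocity,
\begin{equation}\label{eq:jac}
(\tau\times\pi_\lambda)^{G^L}\cong\bigoplus_\mu\tau\times\pi_\mu ,
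\end{equation}
where $\mu$ is obtained from $\lambda$ by removing a box. The same holds for
$G_H$. In particular, neither group fixes a nonzero vector of a reduced
representation.

The box in row $i$ and column $j$ has {\it content} $j-i$. Let $\zeta(\lambda)$
denote the sum of $q^c$ over the contents $c$ of the boxes of $\lambda$.

\begin{lemma}\label{lem:Z}
Let $Z_m$ denote the sum in $\C G_m$ of the maps $x\mapsto x+\ell(x)v$, taken
over all vectors $v$ and linear forms $\ell$ with $\ell(v)\ne-1$. Then
$q^{-m}Z_m$ acts on $\tau\times\pi_\lambda$ as $1+q^{-1}(q-1)^2\zeta(\lambda)$.
\end{lemma}

{\it Proof.} Let $\Pi_L$ denote the average over $G^L$. Grouping the terms by $v$
gives $q^{-m}Z_m=1+q^{-1}(q-1)^2\sum_L\Pi_L$. The sum $\sum_L\Pi_L$ is central.
Taking its trace and using (G1) and (\ref{eq:jac}), we find that it acts as
$\sum_\mu D_\mu/((q-1)D_\lambda)$.

Specialize the power sums by $p_j=(1-u^j)/(q^j-1)$. By
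\cite[I.3, Example 3]{Mac} the Schur function $s_{\lambda'}$ becomes
$D_\lambda\prod(1-uq^c)$, the product being over the contents of $\lambda$.
Differentiate at $u=0$ and use
$\partial s_{\lambda'}/\partial p_1=\sum_\mu s_{\mu'}$. This gives
$\sum_\mu D_\mu=(q-1)\zeta(\lambda)D_\lambda$. \qed

\section{Towers}

In this section we consider the forms on all $\F$-spaces at once. The relations
below are of the kind met in Heisenberg categorification \cite{LS}, and Lemma
\ref{lem:rigid} adapts the usual proof that a Fock space is determined by its
vacuum. A dagger denotes the adjoint.

\begin{definition}\rm
Let $\varepsilon\in\{0,1\}$. A {\it tower $\cV$ of level $\varepsilon$} assigns
to each finite-dimensional $\F$-space $W$ a finite-dimensional Hilbert space
$\cV(W)$, functorially for isomorphisms, which act unitarily. It also assigns to
the lines $L$ and hyperplanes $H$ of $W$ isometries
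$$
z_L:\cV(W/L)\to\cV(W),\qquad y_H:\cV(H)\to\cV(W),
$$
natural under isomorphisms, such that
\begin{align}
z_L^\dagger z_{L'}&=z_{(L+L')/L}\,z^\dagger_{(L+L')/L'}&&(L\ne L'),\label{R1}\\
y_H^\dagger y_{H'}&=y_{H\cap H'}\,y^\dagger_{H\cap H'}&&(H\ne H'),\label{R2}\\
y_H^\dagger z_L&=q^{-1/2}z_L\,y^\dagger_{H/L}&&(L\subseteq H),\label{R3}\\
y_H^\dagger z_L&=q^{-(\dim W-1+\varepsilon)/2}\,\iota&&(L\not\subseteq H).\label{R4}
\end{align}
Here $\iota$ is induced by the isomorphism $W/L\cong H$. On $\cV(W)$ we define
$$
K=I+(q-1)\sum_Hy_Hy_H^\dagger,\qquad K^*=I+(q-1)\sum_Lz_Lz_L^\dagger .
$$
The {\it vacuum} $\cV_0(W)$ is the common kernel of the $y_H^\dagger$ and the
$z_L^\dagger$. Equivalently, it is the space fixed by both $K$ and $K^*$.
\end{definition}

By naturality, $G^L$ fixes the image of $z_L$ pointwise and $G_H$ fixes the image
of $y_H$ pointwise. The operators $K,K^*$ are self-adjoint and commute with
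$GL(W)$. So for an irreducible representation $\pi$ of $G_m$ they act on
$$
\cV[\pi]=\Hom_{G_m}(\pi,\cV(\F^m)).
$$

We have three examples. Let $\cS(W)$ have the quadratic forms on $W$ as an
orthonormal basis, and let $\cA(W)$ have the alternating forms as an orthonormal
basis. In both cases $z_L$ pulls a form back to $W$, and $y_H$ sends a form to
the normalized sum of its extensions to $W$. A form on $H$ has
$q^{\dim W-1+\varepsilon}$ extensions, where $\varepsilon=1$ for $\cS$ and
$\varepsilon=0$ for $\cA$. This gives (\ref{R3}) and (\ref{R4}). Relation
(\ref{R1}) holds because radicals are subspaces. Relation (\ref{R2}) holds
because forms on $H$ and $H'$ that agree on $H\cap H'$ have exactly $q$ common
extensions. So $\cS$ has level $1$ and $\cA$ has level $0$.

Finally, if $\cV$ has level $0$ then $\cV^+(W)=\cV(W\oplus\F)$, with the maps
$z_L$ and $y_{H\oplus\F}$, is a tower of level $1$.

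\begin{notation}\rm
Let $M$ be a space on which $K,K^*$ are diagonalizable with eigenvalues that are
powers of $q$, and let $p$ be an integer. We make $M$ into a module $M^{(p)}$ as
follows. The operator $A$ (resp.\ $A^*$) is obtained from $K$ (resp.\ $K^*$) by
replacing each eigenvalue $q^i$ with $i\not\equiv p\pmod 2$ by $q^{i+1}$.
\end{notation}

\begin{lemma}\label{lem:round}
The following (i), (ii) hold.
\begin{enumerate}
\item[(i)] $V=\cS(\F^n)^{(n+1)}$.
\item[(ii)] $\cA^+(\F^n)^{(n+1)}$ is the space $\cA(\F^{n+1})$, with $A,A^*$
acting as the operators $K,K^*$ of the tower $\cA$.
\end{enumerate}
\end{lemma}

{\it Proof.} In $\cS$ and $\cA$, the operator $K^*$ multiplies a form by the size
of its radical. The characters of the group of forms on $W$ correspond to the
symmetric (resp.\ alternating) forms $B$ on $W^*$. If $H=\ker\ell$, then
$y_Hy_H^\dagger$ projects onto the span of the characters for which $\ell$ is in
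the radical of $B$. So $K$ multiplies a character by the size of the radical of
$B$. Now (i) follows from Lemma \ref{lem:eig}.

In $\cA^+$ each of these radicals is replaced by its intersection with a fixed
hyperplane. This lowers the dimension by at most $1$. The radical of an
alternating form in dimension $n+1$ has dimension congruent to $n+1$ modulo $2$,
so (ii) follows. \qed

An {\it isomorphism} of towers is a natural family of unitary maps that commutes
with the $y_H$ and $z_L$. It intertwines $K$ and $K^*$.

\begin{lemma}\label{lem:rigid}
For towers $\cV,\cV'$ of the same level, the following are equivalent.
\begin{enumerate}
\item[(i)] $\cV$ and $\cV'$ are isomorphic.
\item[(ii)] $\cV(W)\cong\cV'(W)$ as $GL(W)$-modules for all $W$.
\item[(iii)] $\cV_0(W)\cong\cV'_0(W)$ as $GL(W)$-modules for all $W$.
\end{enumerate}
\end{lemma}

{\it Proof.} Clearly (i) implies the others. Assume (ii) or (iii). Suppose an
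isomorphism $\varphi$ has been built in dimensions less than $m$, and let
$\dim W=m$. Being unitary, $\varphi$ also commutes with the adjoint maps in those
dimensions.

The orthogonal complement of $\cV_0(W)$ is spanned by the vectors $z_Lf$ and
$y_Hf$. By (\ref{R1})--(\ref{R4}), the inner product of any two of these is
expressed by maps between smaller spaces. Hence the rule
$z_Lf\mapsto z_L\varphi f$, $y_Hf\mapsto y_H\varphi f$ preserves inner products.
It therefore defines a natural unitary map between the orthogonal complements of
the two vacua. Under either hypothesis the vacua are now isomorphic
$GL(W)$-modules. Choose a unitary isomorphism between them for $W=\F^m$, and
extend it by naturality. \qed

Let $\pi$ be an irreducible summand of $\cV_0(\F^k)$. Transport it to all
$k$-dimensional spaces, and apply all products of the maps $y_H,z_L$. By
(\ref{R1})--(\ref{R4}) the span is closed under the adjoint maps, so it is a
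tower with vacuum $\pi$. We call it $\cF(\pi)$. Lemma \ref{lem:rigid} now gives
the following.

\begin{corollary}\label{cor:fock}
Up to isomorphism, $\cF(\pi)$ depends only on $\pi$ and the level. Every tower is
isomorphic to the direct sum of the $\cF(\pi)$, where $\pi$ runs over the
irreducible summands of its vacuum, counted with multiplicity.
\end{corollary}

For reduced $\tau$, let $\cV_\tau(W)$ denote the sum of the isotypic components
of $\cV(W)$ of the form $\tau\times\pi_\lambda$. By (\ref{eq:jac}) the maps
$y_H^\dagger,z_L^\dagger$ respect these subspaces. So $\cV$ is the orthogonal sum
of the towers $\cV_\tau$. The next lemma removes $\tau$.

\begin{lemma}\label{lem:strip}
Let $\cV$ be a tower and let $\tau$ be reduced. There is a tower $\cV^\tau$ of
the same level, all of whose irreducible constituents are unipotent, such that
$$
\cV^\tau[\pi_\lambda]\cong\cV[\tau\times\pi_\lambda]
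$$
for every $\lambda$, compatibly with $K$ and $K^*$.
\end{lemma}

{\it Proof.} Put $e=|\tau|$ and $\tilde W=W\oplus\F^e$. View
$U_W=\Hom(\F^e,W)$ as a unipotent subgroup of $GL(\tilde W)$, and let $\Pi_W$
denote the average over it. Fix a self-adjoint primitive idempotent
$\epsilon\in\C G_e$ that belongs to $\tau$, and define
$$
\cV^\tau(W)=\epsilon\,\Pi_W\cV_\tau(\tilde W).
$$
By (G1) its constituents are unipotent. Frobenius reciprocity gives the stated
isomorphism, compatibly with the operators $K,K^*$ of $\cV(\tilde W)$.

We claim that for $f\in\cV^\tau(W)$, and for lines $L$ and hyperplanes $P$ of
$\tilde W$,
\begin{equation}\label{eq:van}
z_L^\dagger f=0\quad(L\not\subseteq W),\qquad
y_P^\dagger f=0\quad(P\supseteq W).
\end{equation}
Indeed, consider the elements of $G^L$ that fix $W$ pointwise. They act on $f$
through their images in $G_e$. These images form the group $G^{\bar L}$, where
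$\bar L$ is the image of $L$ in $\F^e$. Since $\tau$ is reduced, their average
kills $f$. But $z_L^\dagger$ is unchanged by this average. The same argument with
$G_P$ proves the second equation.

For lines $L$ and hyperplanes $H$ of $W$, define
$$
z^\tau_L=z_L,\qquad y^\tau_H=q^{e/2}\,\Pi_W\,y_{\tilde H}.
$$
Their adjoints are the restrictions of $z_L^\dagger$ and
$q^{e/2}y_{\tilde H}^\dagger$. Relations (\ref{R1}), (\ref{R3}), (\ref{R4}) for
$\cV^\tau$ follow at once from those for $\cV$.

For $f\in\cV^\tau(H)$ we have
$(y_H^\tau)^\dagger y_H^\tau f=\sum_u y_{\tilde H}^\dagger\,u\,y_{\tilde H}f$,
where $u$ runs over the $q^e$ cosets of $U_H$ in $U_W$. If $u\notin U_H$, then
$\tilde H\cap u^{-1}\tilde H$ is a hyperplane of $\tilde H$ that contains $H$. So
the corresponding term vanishes by (\ref{R2}) and (\ref{eq:van}). Thus $y^\tau_H$
is an isometry.

If $H\ne H'$ then $U_W=U_HU_{H'}$. So for $f\in\cV^\tau(H')$,
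$$
(y_H^\tau)^\dagger y^\tau_{H'}f
=q^ey_{\tilde H}^\dagger\Pi_Hy_{\tilde H'}f
=q^e\,\Pi_H\,y_{\tilde H\cap\tilde H'}\,y^\dagger_{\tilde H\cap\tilde H'}f .
$$
This is (\ref{R2}) for $\cV^\tau$.

It remains to compare the operators. By (\ref{eq:van}) the operators $K^*$ of
$\cV^\tau(W)$ and $\cV(\tilde W)$ agree on $\cV^\tau(W)$. The $q^e$ hyperplanes
$P$ with $P\cap W=H$ form one $U_W$-orbit. So for $f\in\cV^\tau(W)$ their terms
$y_Py_P^\dagger f$ add up to $y_H^\tau(y_H^\tau)^\dagger f$. By this and
(\ref{eq:van}) the operators $K$ agree as well. \qed

\section{Alternating Forms}\label{sec:alt}

The alternating forms will serve as our model. In this section we regard
$\cA(\F^N)$ as a module with $A=K$ and $A^*=K^*$. Let $t_Y$ denote translation by
the form $Y$. Comparing eigenvalues on characters, we find
\begin{equation}\label{eq:Aalt}
A=q^{-N}\sum_{\ell,\ell'}t_{\ell\wedge\ell'} .
\end{equation}
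Each form of rank $2$ arises from $q(q^2-1)$ pairs $\ell,\ell'$, and $0$ arises
from $q^{N+1}+q^N-q$ pairs. So $A,A^*$ are given by (\ref{eq:AA}) for the
alternating forms graph, with $n=N-1$.

By (\ref{eq:Aalt}) the operator $A$ is block tridiagonal with respect to the
eigenspaces of $A^*$, whose eigenvalues are $q^N,q^{N-2},\ldots$. The Fourier
transform interchanges $A$ and $A^*$. Hence both relations in Theorem
\ref{th:IT} hold; see also \cite[Section 9]{drg}.

\begin{theorem}\label{th:alt}
The module $\cA[\tau\times\pi_\Lambda]$ is zero unless $\tau$ is symplectic and
$\Lambda$ is admissible. In that case it is irreducible and isomorphic to
$M_\Lambda$.
\end{theorem}

{\it Proof.} Put $M=\cA[\tau\times\pi_\Lambda]$ and $N=|\tau|+|\Lambda|$. We
proceed in three steps.

{\it Step 1: a basis.} The forms of rank $r$ span the product of the module in
(G3) with $\pi_{(N-r)}$. So $M=0$ unless $\tau$ is symplectic. Assume that it is.
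By (G2), $M$ has a basis $w_\nu$ indexed by the partitions $\nu$ with even parts
for which $\Lambda/\nu$ is a horizontal strip. Moreover
$A^*w_\nu=q^{|\Lambda/\nu|}w_\nu$. Such $\nu$ exist if and only if $\Lambda$ is
admissible, which we now assume.

Group the columns of $\Lambda$ into pairs $2j-1,2j$. There are $J$ nonempty
pairs. In $o$ of them the heights differ by $1$, and in the other $d=|S|$ they
are equal. In the smallest $\nu$, which we call $\nu^-$, both columns of the
$j^{th}$ pair have height $\Lambda'_{2j-1}-1$. Thus $|\Lambda/\nu^-|=o+2d$.

Each equal pair has a horizontal domino at its foot. This domino has contents
$c,c+1$, where $c$ is the corresponding element of $S$. Note that $c\le2J-2$. Two
elements of $S$ differ by at least $2$, with equality exactly when their dominoes
are adjacent in one row. Every $\nu$ is obtained from $\nu^-$ by adding the
dominoes indexed by a set $S_\nu\subseteq S$. The sets that occur are the unions
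of initial segments of the strings. Hence
\begin{equation}\label{eq:dim}
\dim M=\prod(\delta+1),
\end{equation}
the product being over the strings of $S$.

{\it Step 2: the operator $F$.} Let $Y$ have rank $r$ and radical $R$, and put
$k=N-r$. Let $R^\perp$ denote the space of linear forms that vanish on $R$. The
pullback of $Y$ under $x\mapsto x+\ell(x)v$ is $Y+\ell\wedge Y(v,\cdot)$, and
$v\mapsto Y(v,\cdot)$ is a $q^k$-to-one map onto $R^\perp$.

Let $\Sigma_0$ denote the formal sum of the forms $Y+\ell\wedge\ell'$ over the
pairs $\ell,\ell'\in R^\perp$ for which the rank remains $r$. This is the result
of applying to $Y$ the element $Z_r$ of Lemma \ref{lem:Z} for $GL(\F^N/R)$. Let
$\Sigma_1$ denote the corresponding sum over $\ell\notin R^\perp$,
$\ell'\in R^\perp$. All its terms have rank $r$. Counting the $v$ with
$\ell(v)\ne-1$ gives
$$
Z_NY=q^k\Sigma_0+q^{k-1}(q-1)\Sigma_1 .
$$
If $\ell,\ell'$ are independent modulo $R^\perp$ then the rank goes up. The pairs
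that span a line modulo $R^\perp$ fall into $q+1$ classes, according to which
combination of $\ell,\ell'$ lies in $R^\perp$. These classes are permuted
transitively by $SL_2(\F)$, which preserves $\ell\wedge\ell'$. So by
(\ref{eq:Aalt}),
$$
FY=q^{-r}\bigl(\Sigma_0+(q+1)\Sigma_1\bigr)
=\frac{q(q+1)}{q-1}\,q^{-N}Z_NY-\frac{q^2+1}{q-1}\,q^{-r}Z_rY .
$$
By Lemma \ref{lem:Z} we get $Fw_\nu=f_\nu w_\nu$, where
$$
f_\nu=1+q^{-1}(q-1)^2\zeta(\nu)+(q^2-1)\bigl(\zeta(\Lambda)-\zeta(\nu)\bigr).
$$

We evaluate $f_{\nu^-}$ one pair of columns at a time. Put
$h=\Lambda'_{2j-1}-1$ and $c=2j-2-h$. The $j^{th}$ pair contributes
$(q^2-1)(q^{2j-2}-q^c)$ to the second term. To the third term it contributes
$(q^2-1)q^c$ if it is unequal, and $(q^2-1)(1+q)q^c$ if it is equal. Summing over
$j$, and then adding the dominoes of $\nu$, we obtain
\begin{equation}\label{eq:f}
f_\nu=q^{2J}+q(q^2-1)\sum_{c\in S}q^c-(q+q^{-1})(q^2-1)\sum_{c\in S_\nu}q^c .
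\end{equation}

{\it Step 3: identification.} The module $M$ is semisimple, because $A,A^*$ are
self-adjoint. The vector $w_{\nu^-}$ spans an eigenspace of $A^*$, so it lies in
an irreducible submodule $M'$. Apply Theorem \ref{th:IT} to $M'$, and write $d'$
for the integer called $d$ there. Both $\alpha$ and $\alpha^*$ are powers of $q$,
and $\alpha^*q^{d'}=q^{o+2d}$.

Compare Lemma \ref{lem:spec} with (\ref{eq:f}), first for $i=0$ and then for
$i=d'$. We find that $\sigma=\sum_{c\in S'}q^c$ for some $S'\subseteq S$ of size
$d'$, and that
$$
\alpha\alpha^*-q^{2J}=q(q^2-1)\sum_{c\in S\setminus S'}q^c .
$$
Suppose $S'\ne S$. Then $\alpha\alpha^*$ is a power of $q$ greater than $q^{2J}$,
so the left side is an integer multiple of $q^{2J}$. The right side is $q^{c+1}$
times an integer prime to $q$, where $c$ is the least element of $S\setminus S'$.
Since $c+1<2J$, this is a contradiction. Therefore $S'=S$, $d'=d$ and
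$\alpha=\alpha^*=q^J$.

The comparison for $i=1$ shows that each $x_s$ is a power of $q$. So the roots
are $d$ powers of $q$ whose sum is $\sum_{c\in S}q^c$. Carrying in base $q$
reduces the number of terms in such a sum, and the base $q$ expansion of this sum
already has $d$ terms. Hence the roots are exactly the $q^c$ with $c\in S$.

The factors of $M'$ therefore partition $S$ into progressions with difference
$2$. By (\ref{eq:dim}) we have $\dim M'\ge\dim M$, with equality only if these
progressions are the strings. So $M'=M$. The factor for a string with least
element $c$ has $x_s=q^c$, that is, $a_s=q^{c+\delta-2J}$. Thus
$M\cong M_\Lambda$. \qed

\begin{corollary}
For admissible $\Lambda$ the module $M_\Lambda$ is irreducible. Two such modules
are isomorphic if and only if they have the same $o$ and the same $S$.
\end{corollary}

{\it Proof.} For irreducibility take $|\tau|=0$ in Theorem \ref{th:alt}. The
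module is defined by $o$ and $S$. Conversely, the eigenvalues of $A^*$ determine
$o$ and $|S|$. Then $f_{\nu^-}$ determines $\sum_{c\in S}q^c$, and hence $S$.
\qed

We record the dimensions using symmetric functions. By Step 1, Pieri's rule and
Littlewood's identity \cite[I.5]{Mac},
$$
\Theta:=\sum_\Lambda(\dim M_\Lambda)s_\Lambda
=\prod_i(1-x_i)^{-1}\prod_{i\le j}(1-x_ix_j)^{-1}.
$$
Put $\cE=\prod_i(1+x_i)$. By (G1) there is a ring homomorphism $\spec$ that sends
$s_\lambda$ to $D_\lambda t^{|\lambda|}$. It satisfies
\begin{equation}\label{eq:sp}
\spec(\Theta)=\frac{\prod_{i\ge1}(1+tq^{-i})}{\prod_{1\le i<j}(1-t^2q^{-i-j})},
\qquad
\spec(\cE)=\prod_{i\ge1}(1-tq^{-i})^{-1}.
\end{equation}
We will also use Euler's identities
\begin{equation}\label{eq:euler}
\sum_m\frac{q^{m(m-1)/2}}{\phi_m}t^m=\spec(\cE),\qquad
\sum_m\frac{q^{m(m+1)/2}}{\phi_m}t^m=\frac{\spec(\cE)}{1-t}.
\end{equation}

\section{From Alternating to Quadratic Forms: $q$ Even}

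The bijection in the following proof is the classical one between symmetric and
alternating matrices in characteristic $2$; see \cite[Section 9.5]{BCN}.

\medskip
{\it Proof of Theorem \ref{th:even}.} A linear map and its transpose have the
same number of fixed vectors. So an $\F$-representation and its dual afford the
same permutation character. The dual of the space of quadratic forms on $W$ is
the space of symmetric forms $B$ on $W^*$.

Since $q$ is even, for each such $B$ there is a unique $v\in W$ with
$B(\ell,\ell)=\ell(v)^2$ for all $\ell$. The map $B\mapsto(B+v\otimes v,v)$ is a
$GL(W)$-equivariant bijection onto the set of pairs consisting of an alternating
form on $W^*$ and a vector in $W$. The space of these pairs is dual to the space
of alternating forms on $W\oplus\F$. Therefore $\cS(W)\cong\cA^+(W)$ as
$GL(W)$-modules. By Lemma \ref{lem:rigid} the towers $\cS$ and $\cA^+$ are
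isomorphic. The first assertion now follows from Lemma \ref{lem:round}.

Let $\gamma'=\sum_\tau t^{|\tau|}\dim\tau/\phi_{|\tau|}$, summed over the
symplectic $\tau$. By Theorem \ref{th:alt} and (G1), $m_\Lambda$ is
$\phi_{n+1}D_\Lambda$ times the coefficient of $t^{n+1-|\Lambda|}$ in $\gamma'$.
Computing $\dim\cA(\F^N)$ for all $N$ and using (\ref{eq:euler}), we get
$\gamma'\spec(\Theta)=\spec(\cE)$. So $\gamma'=\sum_m g'_mt^m$ by (\ref{eq:sp}).
The assertion about positivity follows from (G3). \qed

\section{The Vacuum for $q$ Odd}

For the rest of the paper $q$ is odd, and we identify quadratic forms with
symmetric matrices. Write $\hat f(B)=\sum_Yf(Y)\psi(\operatorname{tr}BY)$. By the
proof of Lemma \ref{lem:round}, a function $f$ lies in the vacuum of $\cS$ if and
only if $f$ and $\hat f$ both vanish on the singular matrices.

\begin{lemma}\label{lem:vac}
For a line $L$ in $W$ we have $\cS_0(W)^{G^L}\cong\cS_0(W/L)$ as
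$GL(W/L)$-modules.
\end{lemma}

{\it Proof.} Let $\dim W=m+1$, and let $L$ be the first coordinate axis. Write
$$
Y=\begin{pmatrix}s&x^t\\x&Y'\end{pmatrix},\qquad
B=\begin{pmatrix}b_0&b^t\\b&B'\end{pmatrix}.
$$
Let $f$ be a $G^L$-invariant function that vanishes on the singular matrices. For
$s\ne0$ we have
$$
f(Y)=f_1(Y'-s^{-1}xx^t)+\chi(s)f_\chi(Y'-s^{-1}xx^t),
$$
where $f_1,f_\chi$ vanish on the singular matrices. For $s=0$ the value $f(Y)$ is
zero if $x=0$. It is unchanged if we scale $x$, or if we add $xu^t+ux^t$ to $Y'$.

Let $\Phi(s,x,B')$ denote the Fourier transform of $f$ in the variable $Y'$
alone. For $s\ne0$,
$$
\Phi(s,x,B')=\bigl(\hat f_1(B')+\chi(s)\hat f_\chi(B')\bigr)\psi(s^{-1}x^tB'x).
$$
The value $\Phi(0,x,B')$ is unchanged if we scale $x$, and it vanishes unless
$x\ne0$ and $B'x=0$. We have
$\hat f(B)=\sum_{s,x}\Phi(s,x,B')\psi(b_0s+2b^tx)$. We now determine when
$\hat f$ vanishes at all the singular $B$ with a given block $B'$.

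First let $B'$ be singular, and take $x_0\ne0$ in its kernel. Then $B$ is
singular whenever $b^tx_0=0$. If $\hat f$ vanishes at all these $B$, then
$\sum_{c\in\F}\Phi(s,x+cx_0,B')=0$ for all $s,x$. For $s\ne0$ this sum is
$q\Phi(s,x,B')$. For $s=0$ and $x=0$ it is $(q-1)\Phi(0,x_0,B')$. As $x_0$ was
arbitrary, the condition is that $\Phi(s,x,B')=0$ for all $s,x$.

Next let $B'$ be nonsingular. Completing the square gives
$$
\hat f(B)=\Gamma\sum_{s\ne0}\chi(s)^m
\bigl(\hat f_1(B')+\chi(s)\hat f_\chi(B')\bigr)\psi\bigl(s(b_0-b^tB'^{-1}b)\bigr),
$$
where $\Gamma=\sum_x\psi(x^tB'x)\ne0$. The matrix $B$ is singular exactly when
$b_0=b^tB'^{-1}b$. So the condition is $\hat f_{\chi^m}(B')=0$.

Together these show that $f$ is in the vacuum if and only if $f$ vanishes for
$s=0$, $f_{\chi^m}=0$, and $f_{\chi^{m+1}}\in\cS_0(W/L)$. The map
$f\mapsto f_{\chi^{m+1}}$ is the desired isomorphism. \qed

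For reduced $\tau$ put $\mu_\tau=\dim\cS_0[\tau]$. Note that $\mu_\tau=1$ when
$|\tau|=0$.

\begin{theorem}\label{th:S}
For each $k\ge0$ there is a tower $\cF_k=\cF(\pi_{(1^k)})$ of level $1$. For
every reduced $\tau$, the tower $\cS^\tau$ is isomorphic to the direct sum of
$\mu_\tau$ copies of $\bigoplus_{k\ge0}\cF_k$.
\end{theorem}

{\it Proof.} Let $v_\lambda$ denote the multiplicity of $\pi_\lambda$ in the
vacuum of $\cS^\tau$. By Lemma \ref{lem:strip} it equals
$\dim\cS_0[\tau\times\pi_\lambda]$. By Lemma \ref{lem:vac} and (\ref{eq:jac}),
each $v_\nu$ is the sum of the $v_\lambda$ for which $\lambda$ is obtained from
$\nu$ by adding a box.

We claim that $v_{(2)}=0$. Otherwise $\cS^\tau$ has a $G_2$-invariant unit vector
$f$ in its vacuum. Being invariant, $f$ is defined on every $2$-dimensional
space. For $\dim W=3$ consider $\sum_Lz_Lf$ and $\sum_Hy_Hf$. By (\ref{R1}) and
(\ref{R2}) both have squared norm $q^2+q+1$. By (\ref{R3}) and (\ref{R4}) their
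inner product is $(q^2+q+1)q^2q^{-3/2}$. This violates the Cauchy--Schwarz
inequality.

It follows that $v_\lambda=0$ whenever $\lambda_1\ge2$, and hence that
$v_{(1^k)}=v_\emptyset=\mu_\tau$ for all $k$. Now apply Corollary
\ref{cor:fock}. The case $|\tau|=0$ shows that $\cF_k$ exists. \qed

\section{From Alternating to Quadratic Forms: $q$ Odd}

We now find each $\cF_k$ inside the alternating forms. For a partition $\lambda$
and an integer $c$, define the module
$$
N(\lambda,c)=\bigoplus_{|\Lambda|=|\lambda|+c}M_\Lambda^{\oplus b(\Lambda,\lambda)} .
$$

\begin{lemma}\label{lem:model}
Let $k\ge0$ and $c\in\{-k,k+1\}$. There is a tower $\mathcal N$ of level $1$,
with unipotent constituents, that has $\cF_k$ as a direct summand and satisfies
$\mathcal N[\pi_\lambda]^{(|\lambda|+c)}\cong N(\lambda,c)$ for all $\lambda$.
\end{lemma}

{\it Proof.} If $c=k+1$, put $\alpha=\emptyset$ and $\beta=(1^k)$. If $c=-k$, put
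$\alpha=(2^{k+1})$ and $\beta=(1^{k+1})$. In both cases $b(\alpha,\beta)=1$ and
$|\alpha|-|\beta|=1-c$, and $\chi\pi_\alpha$ is symplectic. Define
$$
\mathcal N=\bigl((\cA_{\chi\pi_\alpha})^+\bigr)^{\chi\pi_\beta}.
$$
Put $m=|\beta|+|\lambda|$. By Lemma \ref{lem:strip},
$$
\mathcal N[\pi_\lambda]\cong
\Hom_{G_m}\bigl(\chi\pi_\beta\times\pi_\lambda,\ \cA_{\chi\pi_\alpha}(\F^{m+1})\bigr).
$$
We have $m+1=|\alpha|+|\lambda|+c$, and $|\alpha|$ is even. So the stated
isomorphism follows from Lemma \ref{lem:round}(ii), (G4) and Theorem
\ref{th:alt}.

Next we find the smallest $\lambda$ with $N(\lambda,c)\ne0$. Let $\Lambda$
contribute to this module. If $c=-k$ then $|\lambda|=|\Lambda|+k\ge k$, with
equality only for $\Lambda=\emptyset$ and $\lambda=(1^k)$. If $c=k+1$, then
$\Lambda$ contains a vertical strip of size at least $k+1$. So
$\Lambda'_1\ge k+1$, and $\Lambda'_2\ge k$ by admissibility. Hence
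$|\lambda|\ge k$, with equality only for $\Lambda=(2^k,1)$ and $\lambda=(1^k)$.

In both cases of equality $b(\Lambda,\lambda)=1$ and $\dim M_\Lambda=1$. Thus
$\mathcal N$ is zero in dimensions less than $k$, and
$\mathcal N(\F^k)\cong\pi_{(1^k)}$. This space lies in the vacuum, so $\cF_k$ is
a summand by Corollary \ref{cor:fock}. \qed

To show that there is no other summand, we count dimensions in two ways. Let
$n_\lambda$ denote the coefficient of $s_\lambda$ in $\Theta\cE^2$.

\begin{lemma}\label{lem:count1}
For each $\lambda$, the sum of $\dim N(\lambda,c)$ over the even integers $c$ is
$n_\lambda$, and so is the sum over the odd integers $c$.
\end{lemma}

{\it Proof.} The map that sends $s_\Lambda$ to
$\sum_\kappa u^{|\Lambda/\kappa|}s_\kappa$, summed over vertical strips
$\Lambda/\kappa$, is the ring homomorphism $p_j\mapsto p_j-(-u)^j$
\cite[I.5]{Mac}. Since
$$
\Theta=\exp\sum_{j\ge1}\Bigl(\frac{p_j}{j}+\frac{p_j^2+p_{2j}}{2j}\Bigr),
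$$
this map sends $\Theta$ to $(1+u)\,\Theta\prod_i(1+ux_i)$. The result is
$2\Theta\cE$ for $u=1$ and $0$ for $u=-1$.

Now fix $\kappa$, and sum $\dim M_\Lambda$ over the $\Lambda$ with
$\Lambda/\kappa$ a vertical strip and $|\Lambda|$ of a given parity. By the
above, for either parity we get the coefficient of $s_\kappa$ in $\Theta\cE$.
Summing over the $\kappa$ for which $\lambda/\kappa$ is a vertical strip gives
$n_\lambda$, by Pieri's rule. \qed

\begin{lemma}\label{lem:count2}
Let $f^\lambda$ denote the number of standard tableaux of shape $\lambda$. For
every $m\ge0$,
$$
\sum_{|\lambda|=m}f^\lambda\dim\cS[\pi_\lambda]\ \ge\ \sum_{|\lambda|=m}f^\lambda n_\lambda .
$$
\end{lemma}

{\it Proof.} The right side is the coefficient $a_m$ of $x_1\cdots x_m$ in
$\Theta\cE^2$. So $\sum_m a_mx^m/m!=\exp(3x+x^2/2)$, which means that $a_0=1$ and
$a_m=3a_{m-1}+(m-1)a_{m-2}$.

The left side is the number of orbits on symmetric forms of the stabilizer of a
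complete flag $W_1\subset\cdots\subset W_m$. Let $v$ span $W_1$. We list some
invariants of a form $Y$. In each case we use the flag induced on the smaller
space.
\begin{enumerate}
\item If $v$ is in the radical, take the orbit of the form on $W_m/W_1$.
\item If $Y(v,v)\ne0$, take $\chi(Y(v,v))$ and the orbit of the form on
$v^\perp$.
\item Otherwise take the least $j$ with $Y(v,W_j)\ne0$, so that $2\le j\le m$,
and the orbit of the form on $v^\perp/W_1$.
\end{enumerate}
Orthogonal direct sums show that all values of these invariants occur. By
induction there are at least $a_m$ orbits. \qed

\begin{theorem}\label{th:F}
Let $k\ge0$ and $c\in\{-k,k+1\}$. Then
$\cF_k[\pi_\lambda]^{(|\lambda|+c)}\cong N(\lambda,c)$ for all $\lambda$.
\end{theorem}

{\it Proof.} Fix a parity, and let $c_k$ denote the element of $\{-k,k+1\}$ that
has this parity. As $k$ varies, $c_k$ runs once through the integers of this
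parity. By Theorem \ref{th:S}, Lemma \ref{lem:model} and Lemma
\ref{lem:count1},
$$
\dim\cS[\pi_\lambda]=\sum_k\dim\cF_k[\pi_\lambda]
\le\sum_k\dim N(\lambda,c_k)=n_\lambda .
$$
By Lemma \ref{lem:count2} equality holds for every $\lambda$, and hence it holds
term by term. So $\mathcal N\cong\cF_k$ in Lemma \ref{lem:model}. \qed

We can now assemble the standard module.

\medskip
{\it Proof of Theorem \ref{th:odd}.} Let $\tau$ be reduced, with
$|\tau|+|\lambda|=n$. By Lemma \ref{lem:round}(i), Lemma \ref{lem:strip}, Theorem
\ref{th:S} and Theorem \ref{th:F}, there is an isomorphism of modules
\begin{equation}\label{eq:main}
\Hom_{G_n}(\tau\times\pi_\lambda,V)\ \cong
\bigoplus_{|\Lambda|\equiv n+1\ ({\rm mod}\ 2)}
M_\Lambda^{\oplus\mu_\tau b(\Lambda,\lambda)} .
\end{equation}
So $V$ decomposes as stated, with
$$
m_\Lambda=\sum_{|\tau|+|\lambda|=n}\mu_\tau\,b(\Lambda,\lambda)\dim(\tau\times\pi_\lambda).
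$$

If $m_\Lambda>0$, then some $\kappa$ of size at most $n$ is obtained from
$\Lambda$ by removing a vertical strip. So $|\Lambda|-\ell(\Lambda)\le n$.
Conversely, assume this inequality. Obtain $\kappa$ by deleting the first column
of $\Lambda$, and obtain $\lambda$ by appending $n-|\kappa|$ parts equal to $1$.
Then $b(\Lambda,\lambda)>0$, so the term with $|\tau|=0$ is positive.

Put $\gamma=\sum_\tau\mu_\tau t^{|\tau|}\dim\tau/\phi_{|\tau|}$. By (G1) and
Pieri's rule, $m_\Lambda/\phi_n$ is the coefficient of $t^n$ in
$$
\gamma\,\spec(\cE)\sum_\kappa D_\kappa t^{|\kappa|},
$$
where $\Lambda/\kappa$ runs over the vertical strips. By Lemma \ref{lem:count1}
the space (\ref{eq:main}) has dimension $\mu_\tau n_\lambda$. Computing $\dim V$
for all $n\ge 0$ and using (\ref{eq:euler}), we get
$$
\gamma\,\spec(\Theta\cE^2)=\frac{\spec(\cE)}{1-t}.
$$
By (\ref{eq:sp}) this says that $\gamma\spec(\cE)=\sum_mg_mt^m$. The formula for
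$m_\Lambda$ follows. \qed

We finish by showing that the first assertion of Theorem \ref{th:even} fails for
odd $q$.

\begin{corollary}
Assume $q$ is odd and $n\ge3$. Then $M_{(n-1,2,2)}$ occurs in $V$, but not in the
standard module of the alternating forms graph on $\F^{n+1}$. It has endpoint
$1$, and it gives the eigenvalue $-q^2$ of the graph induced on the neighbors
of $0$.
\end{corollary}

{\it Proof.} The module occurs by Theorem \ref{th:odd}. It has $o+2|S|=n-1$, so
its endpoint is $1$. It also has $J=\lceil(n-1)/2\rceil$ and $-2\in S$.

Any $\Lambda$ with the same $o$ and $S$ has $\Lambda_1\ge2J-1\ge n-2$. It also
has $\Lambda'_2\ge3$, because $-2\in S$. So $|\Lambda|\ge n+2$. By Theorem
\ref{th:alt} the module does not occur for alternating forms on $\F^{n+1}$.

By (\ref{eq:f}) we have $f_{\nu^-}=q^n+q^{n-1}-q^3+q-q^{-1}$. This is the
eigenvalue of $q^{n-1}E_1^*AE_1^*$ on the first subconstituent of the module. By
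(\ref{eq:AA}) the eigenvalue of $E_1^*A_1E_1^*$ there is $-q^2$. \qed

\begin{remark}\rm
For $n=3$ and $q$ odd, Theorem \ref{th:odd} gives the following spectrum for the
graph induced on the neighbors of $0$.
\begin{center}
\begin{tabular}{c|c|c}
$\Lambda$ & Eigenvalue & Multiplicity\\ \hline
$(4)$ & $q^4+q^3-q^2-2$ & $1$\\
$(3,1)$ and $(3,2,1)$ & $q^3-q^2-1$ & $q^3+q^2+q-1$\\
$(2)$ & $-1$ & $q^5-q^4-2q^2-1$\\
$(2,2)$ & $-q^2+q-1$ & $q^4-q^3-q$\\
$(2,2,2)$ & $-q^2$ & $q^3$
\end{tabular}
\end{center}
As a check, the multiplicities add up to the valency $(q^2+1)(q^3-1)$, and the
trace is $0$.
\end{remark}

\end{document}
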